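\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{f}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cc{{\mathfrak c}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Products of complete minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 AMS classification:} 22A05, 54H11, 22D05, 20F50}

\begin{abstract}
A Hausdorff topological group is minimal if it has no strictly coarser Hausdorff group topology. Uspenskij asked whether every product of complete minimal groups is minimal. We show in ZFC that the answer is negative: there is a totally disconnected locally compact minimal group whose countable power is not minimal. The group is obtained, by means of the Stone and Pontryagin dualities, from a non-Hausdorff non-archimedean topology on an auxiliary group. A variant of the construction gives a discrete example. In the opposite direction, we prove that every product of minimal non-archimedean Polish groups is minimal.
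\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hausdorff topological group is \emph{minimal} if it admits no strictly coarser Hausdorff group topology. Besides the compact groups, this class contains the infinite symmetric groups, the unitary group of a Hilbert space and many Lie groups. We refer to the book \cite{DPS} and to the surveys \cite{Dik,DM}.

A basic theme of the theory is how much of Tychonoff's theorem survives for minimal groups. Do\"{\i}tchinov \cite{Doi} showed that the integers with the $p$-adic topology form a minimal group whose square is not minimal. That group is not complete. By a theorem of Eberhardt, Dierolf and Schwanengel \cite{EDS}, \emph{finite} products of complete minimal groups are minimal. The question about infinite products is due to Uspenskij (see \cite{Dik,DM} for the background).

\begin{question}\label{q:Usp}
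Is every product of complete minimal groups minimal? Is every power of a complete minimal group minimal?
\end{question}

The answer is positive for abelian groups, because complete minimal abelian groups are compact by the Prodanov--Stoyanov theorem \cite{PS}. It is positive for groups with trivial center, by a theorem of Megrelishvili \cite{Me95}. It is also positive for totally minimal groups, that is, groups all of whose Hausdorff quotients are minimal (see \cite{DM}). To the best of our knowledge the general question has remained open, even for locally compact or discrete factors.

Our main result, proved in Sections \ref{s:dual} and \ref{s:discrete}, answers both parts of Question \ref{q:Usp} in the negative. No set-theoretic assumption beyond ZFC is used.

\begin{thm}\label{t:main}
\
\begin{enumerate}
\item There exists a totally disconnected locally compact minimal group $G$, of weight $\cc=2^{\aleph_0}$, such that $G^{\N}$ is not minimal.
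\item Such a group can be chosen discrete. That is, there exists a group $G$ of cardinality $\cc$ whose only Hausdorff group topology is the discrete one, while $G^{\N}$ has a Hausdorff group topology strictly coarser than the product topology.
\end{enumerate}
In both cases $G^{\kappa}$ is minimal if and only if the cardinal $\kappa$ is finite.
\end{thm}

A group topology is called \emph{non-archimedean} (NA) when the open subgroups form a local base at the identity. The groups in Theorem \ref{t:main} are NA. The next result, proved in the Appendix, shows that no NA counterexample is second countable.

\begin{thm}\label{t:Polish}
The product of an arbitrary family of minimal NA Polish groups is minimal.
\end{thm}

Our starting point is the method of Megrelishvili and Shlossberg \cite{MS2} for NA monoids. They transfer an action on a Stone space $Y$ to the discrete Boolean group $B=C(Y,\Z_2)$, and then to its compact dual $B^*$. The three actions induce the same topology on the acting monoid. For a group $K$ acting on $Y$ one obtains in this way an action on the Heisenberg group $H_Y$ of the pairing $B\times B^*\to\Z_2$. Semidirect products of this kind were used to construct minimal groups in \cite{Me95,MS1}, with an action which determines the topology of $K$.

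We take a discrete group $K$ and an action which determines only a coarser, \emph{non-Hausdorff}, topology $\rho$. In Section \ref{s:K} we arrange that every Hausdorff group topology finer than $\rho$ is discrete. This makes $H_Y\rtimes K$ minimal. We also arrange that an endomorphism $\psi$ of $K$ kills the $\rho$-closure of the identity. In $K^{\N}$ the equations $k_n=\psi(k_{n+1})$ then let each coordinate repair the failure of the Hausdorff axiom in the preceding one. In a finite power nothing repairs the last coordinate.

Several other known ideas enter the proofs. The group $K$ is a central extension of a group of the kind occurring in the Magnus embedding \cite{Mag}. Its cocycle is chosen by a diagonal argument, in the spirit of the uncountable nilpotent groups without large abelian subgroups of Ehrenfeucht--Faber \cite{EF} and Shelah--Stepr\=ans \cite{SS}. Theorem \ref{t:main}.2 uses an equivariant version of Ol'shanskii's non-topologizable group \cite{Ol}, which comes from Adian's central extensions of free Burnside groups \cite{Ad}. Theorem \ref{t:main}.1 does not depend on that theory. The Appendix adapts the technique of $T$-sequences \cite{PZ}.

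\section{Preliminaries and some examples of minimal groups}

Topological groups are Hausdorff, but a \emph{group topology} need not be. Completeness refers to the two-sided uniformity. Locally compact groups and Polish groups are complete, and a complete subgroup of a Hausdorff group is closed. We write $\N=\{0,1,\dots\}$ and $[g,h]=ghg^{-1}h^{-1}$. The cardinal $\cc$ is identified with its initial ordinal.

If a group $K$ with a group topology acts continuously by automorphisms on a topological group $L$, then the product topology is a group topology on $L\rtimes K$.

\begin{f}\label{f:min}
\
\begin{enumerate}
\item \cite{EDS} A finite product of complete minimal groups is minimal.
\item \cite{PS,DPS} The center of a minimal group is minimal, and minimal abelian groups are precompact. Hence the center of a complete minimal group is compact.
\end{enumerate}
\end{f}

\subsection{The two dualities}
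Let $Y$ be a Stone space, that is, a compact Hausdorff zero-dimensional space. Give the Boolean ring $B=C(Y,\Z_2)$ the discrete topology, and let $B^*=\Hom(B,\Z_2)$ be the compact dual of its additive group.

\begin{f}\label{f:dual}\cite[Theorem 5.4]{MS2}
Passing to adjoints gives anti-isomorphisms of topological monoids from $C(Y,Y)$ onto the monoid of unital ring endomorphisms of $B$, and from $\End(B)$ onto $\End(B^*)$. Here selfmaps of $B$ carry the pointwise topology, and selfmaps of $Y$ and of $B^*$ carry the topology of uniform convergence.
\end{f}

Consequently, a continuous action of a group $(K,\rho)$ on $Y$ induces continuous actions on $B$ and on $B^*$, namely $k\chi=\chi\circ k^{-1}$ and $(kf)(\chi)=f(\chi\circ k)$. They satisfy $(kf)(k\chi)=f(\chi)$.

\subsection{Heisenberg groups}
Let $H_Y$ be the space $\Z_2\times B\times B^*$ with the multiplication
$$
(a,\chi,f)(a',\chi',f')=(a+a'+f(\chi'),\ \chi+\chi',\ f+f').
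$$
This is a totally disconnected locally compact group. A continuous action of $(K,\rho)$ on $Y$ gives a continuous action on $H_Y$ by the automorphisms
$$k(a,\chi,f)=(a,k\chi,kf).$$
The following lemma is known \cite{Me95,MS1}. We include the short proof.

\begin{lem}\label{l:Heis}
The group $H_Y$ is minimal.
\end{lem}
\begin{proof}
The subgroup $C=\Z_2\times\{0\}\times B^*$ is compact and open. The commutator of $(a,\chi,f)$ and $(a',0,f')$ is $(f'(\chi),0,0)$, so $C$ is its own centralizer. Let $\sigma$ be a coarser Hausdorff group topology. It agrees with the original one on $C$. The commutator map $H_Y\times C\to\Z_2$ is $\sigma$-continuous and is trivial on $\{e\}\times C$. By compactness it is trivial on $U\times C$ for some $\sigma$-neighborhood $U$ of $e$. Thus $U\subset C$. So $C$ is $\sigma$-open, and the two topologies coincide.
\end{proof}

\section{A non-archimedean topology whose only Hausdorff refinement is discrete}\label{s:K}

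This section is devoted to the following result. Condition (K5) is needed only in Section \ref{s:discrete}.

\begin{thm}\label{t:K}
For every prime $p$ there exist a group $K$ of cardinality $\cc$, a central subgroup $Z$ of order $p$, an endomorphism $\psi$ of $K$, and a filter base $\cW$ of at most $\cc$ subgroups of $K$, with the following properties.
\begin{enumerate}
\item[(K1)] $\bigcap\cW=Z$ and $\psi(Z)=\{e\}$.
\item[(K2)] Every element of $K$ is centralized by some $W\in\cW$.
\item[(K3)] For every $W\in\cW$ and $m\in\N$ there is $k\in K$ such that $k,\psi(k),\dots,\psi^m(k)$ all belong to $W\setminus\{e\}$.
\item[(K4)] A Hausdorff group topology on $K$ in which every $W\in\cW$ is open is discrete.
\item[(K5)] If $W\in\cW$, $k^n\in W$ and $p$ does not divide $n$, then $k\in W$.
\end{enumerate}
\end{thm}

\subsection{Letters, cells and blocks}
Let $T$ be the countable set of finitely supported sequences $t\colon\Z\to\N$. The elements of $X=\cc\times T$ are called \emph{letters}. The \emph{height} of the letter $(\alpha,t)$ is $\alpha$. Two letters $(\alpha,t)$ and $(\alpha',t')$ lie
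\begin{itemize}
\item in the same \emph{cell} if $t_j=t'_j$ for all $j\geq0$;
\item in the same \emph{block} if $t_j=t'_j$ for all $j\geq1$.
\end{itemize}
There are countably many cells, and each block is a union of infinitely many cells. Define the shift $s\colon X\to X$ by $s(\alpha,t)=(\alpha,t')$, where $t'_j=t_{j-1}$. Then
\begin{equation}\label{e:shift}
s \text{ sends letters from different cells to different blocks.}
\end{equation}

Let $\Gamma$ be the group generated by $X$ subject only to the relations that letters from different cells commute. Thus $\Gamma$ is the direct sum of the free groups on the cells. For $h\in\Gamma$, let $\supp(h)$ be the finite set of letters occurring in the reduced words of its components. For $A\subset X$, the subgroup $\Gamma_A$ generated by $A$ consists of the elements with support in $A$. We have $\Gamma=\bigoplus_b\Gamma_b$, where $b$ runs over the blocks. We write $h_b$ for the components of $h$.

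An \emph{edge in the block} $b$ is a pair $(h,x)$ with $h\in\Gamma_b$ and $x\in b$. We call $h$ its \emph{origin}, $x$ its \emph{label}, and $\supp(h)\cup\{x\}$ its \emph{support}. Let $V=\bigoplus_bV_b$ be the vector space over $\F_p$ with the edges as a basis, where $V_b$ is spanned by the edges in $b$. The group $\Gamma$ acts linearly on $V$ by
$$g(h,x)=(g_bh,x)\qquad (x\in b).$$

The \emph{support} of $v\in V$ is the union of the supports of the edges occurring in $v$. The \emph{height} of $v\neq0$ is the largest height of a letter in its support. Let $V_{<\alpha}$ be the span of the edges of height less than $\alpha$. Then $|V_{<\alpha}|<\cc$ for every $\alpha<\cc$.

\begin{defin}
Two vectors are \emph{apart} if no cell meets both of their supports. A \emph{separated family} is a set $\cD$ of pairwise apart nonzero vectors. A block $b$ is \emph{heavy} for $\cD$ if the component $d_b$ is nonzero for infinitely many $d\in\cD$.
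\end{defin}

A separated family is countable. Any given vector is apart from all but finitely many of its members.

\subsection{An invariant bilinear form}
Given a bilinear form $\beta$ on $V$, put
$$\langle u,v\rangle=\beta(u,v)-\beta(v,u).$$

\begin{lem}\label{l:form}
There exist a $\Gamma$-invariant bilinear form $\beta\colon V\times V\to\F_p$ and sets $C(\cD)\subset\cc$, indexed by the separated families, such that:
\begin{enumerate}
\item $\beta(V_b,V_{b'})=0$ for distinct blocks $b,b'$;
\item every finite intersection of the sets $C(\cD)$ is nonempty;
\item if $b$ is heavy for $\cD$, and $v$ and $v_b$ are nonzero of the same height $\alpha\in C(\cD)$, then $\langle d,v\rangle\neq0$ for infinitely many $d\in\cD$.
\end{enumerate}
\end{lem}
\begin{proof}
There are $\cc$ finite sets of separated families. Since $\cc$ has uncountable cofinality, each separated family is contained in some $V_{<\alpha}$. List the finite sets of separated families as $(\Phi_\alpha)_{\alpha<\cc}$, each of them cofinally often. Replace $\Phi_\alpha$ by $\emptyset$ if one of its members is not contained in $V_{<\alpha}$. The sets
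$$C(\cD)=\{\alpha:\cD\in\Phi_\alpha\}$$
satisfy (2).

To define an invariant form satisfying (1), we may assign an arbitrary value to each $\Gamma$-orbit of ordered pairs of edges in a common block. The orbit of $((g,x),(h,y))$ is determined by the triple $(x,g^{-1}h,y)$, and determines it. Call the largest height of a letter in $\{x,y\}\cup\supp(g^{-1}h)$ the \emph{level} of the orbit. If both edges have height less than $\alpha$, the level is less than $\alpha$. If one has height less than $\alpha$ and the other has height $\alpha$, the level is exactly $\alpha$.

We assign the values by recursion on the level. At stage $\alpha$ the form is already known on $V_{<\alpha}$. A \emph{task} is a pair $\theta=(\cD,b)$, where $\cD\in\Phi_\alpha$ and $b$ is heavy for $\cD$. There are at most countably many tasks. If there are none, give every orbit of level $\alpha$ the value $0$.

Otherwise partition $\N$ into infinite sets $N_\theta$, one for each task. Choose successively pairwise apart vectors $d_0,d_1,\dots$ such that $d_n\in\cD$ and $(d_n)_b\neq0$ whenever $n\in N_{(\cD,b)}$. For such $n$, fix an edge $\eta_n$ in $b$ which occurs in $d_n$, with coefficient $c_n\neq0$. The labels of the edges $\eta_n$ are distinct.

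For a task $\theta$, let $M_\theta\subset\F_p^{N_\theta}$ be the span of the finitely supported functions and of the functions
$$n\mapsto\langle d_n,v'\rangle\qquad(v'\in V_{<\alpha}).$$
Since $|M_\theta|<\cc$, the quotient $\F_p^{N_\theta}/M_\theta$ has dimension $\cc$. Let $\Xi$ be the set of edges of height $\alpha$. We can therefore choose functions $f_\xi\colon\N\to\F_p$, for $\xi\in\Xi$, whose restrictions to each $N_\theta$ are linearly independent modulo $M_\theta$.

Call $\xi\in\Xi$ \emph{$n$-free} if it is apart from every $d_j$ with $j\geq n$. Each $\xi$ is $n$-free for all large $n$. Set
\begin{equation}\label{e:beta}
\beta(\eta_n,\xi)=c_n^{-1}f_\xi(n)\quad\text{if $\xi$ is $n$-free and lies in the block of $\eta_n$.}
\end{equation}
These pairs lie in distinct orbits of level $\alpha$, because the action preserves labels and $\Gamma_b$ acts freely on the edges in $b$. Give all other orbits of level $\alpha$ the value $0$. This completes stage $\alpha$.

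We claim that for $n$-free $\xi$,
\begin{equation}\label{e:value}
\langle d_n,\xi\rangle=
\begin{cases}f_\xi(n)&\text{if $\xi$ lies in the block of $\eta_n$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let $b$ be the block of $\xi$, and let $\eta$ be an edge in $b$ which occurs in $d_n$. Both $(\eta,\xi)$ and $(\xi,\eta)$ have level $\alpha$. We determine when their orbits occur in \eqref{e:beta}.

Suppose that $(\eta,\xi)=g(\eta_j,\xi')$, where $g\in\Gamma_b$ and $\xi'$ is $j$-free. The label of $\eta$ lies in the supports of both $d_n$ and $d_j$, so $j=n$. Comparing the origins of $\eta$ and $\eta_n$ gives $\supp(g)\subset\supp(d_n)$. Comparing the origins of $\xi$ and $\xi'$ gives $\supp(g)\cap\supp(d_n)=\emptyset$. Hence $g=e$ and $\eta=\eta_n$.

Suppose that $(\xi,\eta)=g(\eta_j,\xi')$, where $\xi'$ is $j$-free. The label of $\xi$ lies in $\supp(d_j)$, so $j<n$. The label of $\xi'$ lies in $\supp(d_n)$, so $n<j$. This is impossible, and \eqref{e:value} follows.

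Finally, let $\cD,b,v,\alpha$ be as in (3). Then $\theta=(\cD,b)$ is a task of stage $\alpha$. Write $v=v'+\sum_{\xi\in\Xi}a_\xi\xi$ with $v'\in V_{<\alpha}$. By \eqref{e:value}, for all large $n\in N_\theta$,
$$
\langle d_n,v\rangle=\langle d_n,v'\rangle+\sum_{\xi\in\Xi\cap V_b}a_\xi f_\xi(n).
$$
Some coefficient in the last sum is nonzero. By the choice of the functions $f_\xi$, the right side is nonzero for infinitely many $n\in N_\theta$.
\end{proof}

\subsection{The group}
Fix $\beta$ as in Lemma \ref{l:form}. Since $\beta$ is bilinear and invariant, the formula
\begin{equation}\label{e:law}
(a,v,h)(a',v',h')=(a+a'+\beta(v,hv'),\ v+hv',\ hh')
\end{equation}
makes $\F_p\times V\times\Gamma$ a group. The subgroup $Z=\F_p\times\{0\}\times\{e\}$ is central. Let $K$ be the subgroup generated by $Z$ and the elements
$$k_x=(0,(e,x),x)\qquad(x\in X).$$
Clearly $|K|=\cc$. For $k=(a,v,h)\in K$ write $\partial k=v$ and $\bar k=h$. Let $E$ be the kernel of the homomorphism $K\to\Gamma$, $k\mapsto\bar k$.

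Let $K_b$ be generated by $Z$ and the $k_x$ with $x\in b$. By Lemma \ref{l:form}.1, the groups $K_b$ and $K_{b'}$ commute elementwise when $b\neq b'$. So every $k\in K$ is a product of finitely many factors $k^{(b)}\in K_b$. The last two coordinates of $k^{(b)}$ are $(\partial k)_b$ and $\bar k_b$.

\begin{lem}\label{l:calc}
Let $k,l\in K$.
\begin{enumerate}
\item $\supp(\bar k)\subset\supp(\partial k)$. Hence $k^{(b)}\in Z$ whenever $(\partial k)_b=0$, and $k\in Z$ if and only if $\partial k=0$.
\item If $k,l\in E$, then $[k,l]\in Z$.
\item If $\partial k$ and $\partial l$ are apart, then $[k,l]\in E$.
\item If $\partial k$ and $\partial l$ are apart and $kl=lk$, then $\langle\partial k,\partial l\rangle=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Define a linear map $\delta\colon V_b\to\F_p[\Gamma_b]$ by $\delta(h,x)=hx-h$. The elements $k\in K_b$ with $\delta(\partial k)=\bar k-e$ form a subgroup which contains the generators. So all elements of $K_b$ have this property. It follows that, for $k\in K$, each nontrivial component $\bar k_b$ equals $h$ or $hx$ for an edge $(h,x)$ occurring in $\partial k$.

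(2) The map $\partial\colon E\to V$ is a homomorphism to an abelian group, with kernel $Z$.

(3) By (1), no cell meets both $\supp(\bar k)$ and $\supp(\bar l)$. So $\bar k$ and $\bar l$ commute.

(4) Comparing the second coordinates of $kl$ and $lk$ gives
$$\bar k\,\partial l-\partial l=\bar l\,\partial k-\partial k.$$
The two sides involve disjoint sets of labels, so both vanish. Comparing the first coordinates now gives $\beta(\partial k,\partial l)=\beta(\partial l,\partial k)$.
\end{proof}

By \eqref{e:shift}, the elements $k_{sx}$ and $k_{sy}$ commute whenever $x$ and $y$ lie in different cells. So $x\mapsto k_{sx}$ extends to a homomorphism $\Gamma\to K$. Composing it with $k\mapsto\bar k$, we get an endomorphism $\psi$ of $K$ such that
\begin{equation}\label{e:psi}
\psi(Z)=\{e\},\qquad\psi(k_x)=k_{sx}.
\end{equation}

\subsection{The filter base}
Call a union of cells $\Theta\subset X$ \emph{thin} if, apart from finitely many exceptional blocks, it contains only finitely many cells of each block. Let $\cF$ consist of the sets
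$$
A=(C\times T)\setminus\Theta,
$$
where $C$ is a finite intersection of sets $C(\cD)$ and $\Theta$ is thin. The family $\cF$ is closed under finite intersections, and $|\cF|\leq\cc$. For $A\in\cF$, let $V_A$ be the span of the edges with support in $A$, and put
$$
W_A=\{k\in K:\partial k\in V_A\},\qquad\cW=\{W_A:A\in\cF\}.
$$
By Lemma \ref{l:calc}.1 we have $W_A=K\cap(\F_p\times V_A\times\Gamma_A)$. Hence $\cW$ is a filter base of subgroups.

\begin{lem}\label{l:chain}
For every $A\in\cF$ and $m\in\N$ there is a letter $x$ with $x,sx,\dots,s^mx\in A$.
\end{lem}
\begin{proof}
Let $A=(C\times T)\setminus\Theta$. By Lemma \ref{l:form}.2 we can pick $\alpha\in C$. We construct $x=(\alpha,t)$ with $t_j=0$ for $j>1$ and for $j<-m$. Each block is named by a finitely supported sequence. Choose $t_1$ larger than all entries in the names of the exceptional blocks of $\Theta$.

For $i\geq0$, the block of $s^ix$ is named by $(t_{1-i},\dots,t_1,0,0,\dots)$, so it is not exceptional. Within this block, different values of $t_{-i}$ put $s^ix$ in different cells. We can therefore choose $t_0,t_{-1},\dots,t_{-m}$ successively so that $s^ix\notin\Theta$ for $0\leq i\leq m$.
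\end{proof}

\begin{lem}\label{l:commuting}
Let $U\subset K$. Suppose that $k,l\in U$ commute whenever $\partial k$ and $\partial l$ are apart. Then $U\cap W\subset Z$ for some $W\in\cW$.
\end{lem}
\begin{proof}
Let $\cD$ be maximal among the separated families contained in $\partial U$. Let $\Theta$ be the union of those cells which meet the support of a member of $\cD$ and lie in a block that is not heavy for $\cD$. This set is thin. Put $A=(C(\cD)\times T)\setminus\Theta$.

Suppose that $k\in U\cap W_A$ and $\partial k\neq0$. By maximality, some cell meets both $\supp(\partial k)$ and the support of a member of $\cD$. This cell is not contained in $\Theta$, so it lies in a heavy block. Hence the sum $v$ of the components of $\partial k$ in the heavy blocks is nonzero. Its height belongs to $C(\cD)$ and is attained in a heavy block. By Lemma \ref{l:form}.3, $\langle d,v\rangle\neq0$ for infinitely many $d\in\cD$.

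On the other hand, $\partial k-v$ involves finitely many blocks, none of them heavy. So all but finitely many $d\in\cD$ vanish on these blocks and are apart from $\partial k$. For such $d$, the hypothesis and Lemma \ref{l:calc}.4 give $\langle d,v\rangle=\langle d,\partial k\rangle=0$. This contradiction shows that $U\cap W_A\subset Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:K}]
(K1) and (K2). Let $k\in K$. A finite union of blocks is thin, so some $A\in\cF$ misses every block which meets $\supp(\partial k)$. If $k\notin Z$, then $k\notin W_A$. Together with \eqref{e:psi} this gives (K1). If $l\in W_A$, then for every block $b$ one of $k^{(b)},l^{(b)}$ lies in $Z$. So $kl=lk$, which gives (K2).

(K3). Take $k=k_x$, with $x$ from Lemma \ref{l:chain}, and use \eqref{e:psi}.

(K4). Consider a Hausdorff group topology in which all members of $\cW$ are open. Since $Z$ is finite, there is a neighborhood $U_0$ of $e$ with $U_0\cap Z=\{e\}$. Choose a neighborhood $U_1\subset U_0$ of $e$ such that $[k,l]\in U_0$ for all $k,l\in U_1$. By Lemma \ref{l:calc}.2, the elements of $U_1\cap E$ commute. Lemma \ref{l:commuting} gives $W\in\cW$ with
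$$U_1\cap E\cap W=\{e\}.$$
Now choose a neighborhood $U_2\subset U_0$ of $e$ such that $[k,l]\in U_1\cap W$ for all $k,l\in U_2$. By Lemma \ref{l:calc}.3, the set $U_2$ satisfies the hypothesis of Lemma \ref{l:commuting}. So $U_2\cap W'=\{e\}$ for some $W'\in\cW$, and the topology is discrete.

(K5). Let $k^n\in W_A$, where $n\geq1$ and $p\nmid n$, and put $h=\bar k$. In a free group an element and its nonzero powers involve the same letters. Hence $h\in\Gamma_A$. Write $\partial k=v+v'$, where $v\in V_A$ and $v'$ lies in the span of the remaining edges. Both spans are $h$-invariant, and
$$\partial(k^n)=(1+h+\dots+h^{n-1})\,\partial k\in V_A.$$
So $(1+h+\dots+h^{n-1})v'=0$, and in particular $h^nv'=v'$. If $h_b\neq e$, then all orbits of $h^n$ on the edges in $b$ are infinite, so $v'_b=0$. If $h_b=e$, then $nv'_b=0$, and again $v'_b=0$. Thus $k\in W_A$.
\end{proof}

\section{A locally compact counterexample via the two dualities}\label{s:dual}

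Fix a prime $p$ and take $K,Z,\psi,\cW$ from Theorem \ref{t:K}. By (K2), $\cW$ is a local base of an NA group topology $\rho$ on $K$. The $\rho$-closure of $\{e\}$ is $Z$. Unless $\rho$ is mentioned, $K$ is regarded as discrete.

\begin{lem}\label{l:power}
There is a Hausdorff group topology $\sigma_0$ on $K^{\N}$, strictly coarser than the product topology, such that all projections $(K^{\N},\sigma_0)\to(K,\rho)$ are continuous.
\end{lem}
\begin{proof}
For $m\in\N$ and $W\in\cW$ put
$$
O(m,W)=\{(k_n)\in K^{\N}:\ k_0,\dots,k_m\in W,\ \ k_n=\psi(k_{n+1})\text{ for }n<m\}.
$$
These sets form a filter base of subgroups, each open in the product topology. Let $g=(g_n)\in K^{\N}$. By (K2) there is $W'\subset W$ in $\cW$ which centralizes $g_0,\dots,g_m$. Then $g$ normalizes $O(m,W')\subset O(m,W)$. So the sets $O(m,W)$ are a local base of a group topology $\sigma_0$. The projections to $(K,\rho)$ are clearly continuous.

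If $(k_n)$ lies in every $O(m,W)$, then (K1) gives $k_{n+1}\in Z$ and $k_n=\psi(k_{n+1})=e$ for all $n$. Hence $\sigma_0$ is Hausdorff.

For $k$ as in (K3), the sequence $(\psi^m(k),\dots,\psi(k),k,e,e,\dots)$ belongs to $O(m,W)$, and its initial coordinate is not $e$. So the subgroup $\{(k_n):k_0=e\}$ is not $\sigma_0$-open.
\end{proof}

Let $\Omega$ be the disjoint union of the coset spaces $K/W$, for $W\in\cW$. It is an infinite $K$-set with $|\Omega|\leq\cc$, and the stabilizers of its points are $\rho$-open.

\begin{prop}\label{p:semi}
Let $(K,\rho)$ act continuously by automorphisms on a locally compact minimal group $L$. Suppose that there are elements $a_y\in L$, for $y\in\Omega$, and a continuous homomorphism $q$ from $L$ to a discrete abelian group, such that $k(a_y)=a_{ky}$ for all $k,y$, and the map $y\mapsto q(a_y)$ is injective. Then $G=L\rtimes K$, with $K$ discrete, is minimal, and $G^{\N}$ is not minimal.
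\end{prop}
\begin{proof}
Let $\sigma$ be a coarser Hausdorff group topology on $G$. It induces the original topology on $L$, since $L$ is minimal. Hence $L$ is $\sigma$-closed, and the quotient topology on $G/L=K$ is Hausdorff.

Let $W\in\cW$ and let $y\in\Omega$ be the coset $eW$. The map $g\mapsto q(ga_yg^{-1})$ is $\sigma$-continuous, with values in a discrete group. Its value at $g=lk$, where $l\in L$ and $k\in K$, is $q(a_{ky})$. So the preimage of $q(a_y)$ is $LW$, and this set is $\sigma$-open. Thus every $W\in\cW$ is open in the quotient topology. By (K4) that topology is discrete. Therefore $L$ is $\sigma$-open, and $\sigma$ is the original topology of $G$.

Now write $G^{\N}=L^{\N}\rtimes K^{\N}$. By Lemma \ref{l:power}, the action of $(K^{\N},\sigma_0)$ on $L^{\N}$ is continuous. Replacing the topology of $K^{\N}$ by $\sigma_0$ gives a strictly coarser Hausdorff group topology on $G^{\N}$.
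\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.1]
Let $Y=\Omega\cup\{\infty\}$ be the one-point compactification of the discrete set $\Omega$. It is a Stone space. Every clopen subset of $Y$ is finite or cofinite, and so has a $\rho$-open stabilizer. Hence $(K,\rho)$ acts continuously on $Y$. By Fact \ref{f:dual} it acts continuously on $H_Y$, which is minimal by Lemma \ref{l:Heis}.

Put $q(a,\chi,f)=\chi$ and $a_y=(0,\chi_y,0)$, where $\chi_y\in B$ is the characteristic function of $\{y\}$. Proposition \ref{p:semi} shows that
$$G=H_Y\rtimes K$$
is minimal and $G^{\N}$ is not. The profinite group $B^*$ is an open subgroup of $G$. Since $|B|\leq\cc=|K|$, the weight of $G$ is $\cc$.

The finite powers of $G$ are minimal by Fact \ref{f:min}.1. An infinite power has $G^{\N}$ as a direct factor, and so is not minimal.
\end{proof}

\begin{remark}
The subgroup $Z$ acts trivially on $\Omega$, so it is central in $G$. The topology $\rho$ induces a strictly coarser Hausdorff group topology on $G/Z$. Thus $G$ has nontrivial center and is not totally minimal, as the results recalled in the Introduction require.
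\end{remark}

\section{A discrete counterexample}\label{s:discrete}

We now replace $H_Y$ by a discrete minimal group. For a group $F$, let $F^p$ be the subgroup generated by the $p$-th powers. We use the following result on free Burnside groups.

\begin{f}\label{f:Burn}\cite[\S\S18--19 and Theorem 31.1]{Ol}
For every sufficiently large prime $p$ the following holds. Let $F$ be a free group of finite rank at least two, and let $R=F^p$. There is a subset of $F$, whose members are called periods, such that:
\begin{enumerate}
\item every element of $F$ is conjugate modulo $R$ to a power of a period;
\item $R/[R,F]$ is a free abelian group, with the $p$-th powers of the periods as a basis.
\end{enumerate}
\end{f}

\begin{proof}[Proof of Theorem \ref{t:main}.2]
Take $p$ as in Fact \ref{f:Burn}, and let $K,\rho,\Omega$ be as in Section \ref{s:dual} for this prime. For a free group $F$ put $R=F^p$ and $M(F)=R/[R,F]R^p$. This is a vector space over $\F_p$. For $g\in F$, let $\pi(g)\in M(F)$ be the class of $g^p$.

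Suppose first that $F$ has finite rank at least two, and let $g\notin R$. Then $g=ca^jc^{-1}r$ for a period $a$ and some $c\in F$, $r\in R$, with $p\nmid j$. Modulo $[R,F]R^p$, the elements of $R$ are central and have trivial $p$-th power. So $\pi(g)=j\pi(a)$. The vectors $\pi(a)$, for the periods $a$, form a basis of $M(F)$. In particular no period lies in $R$. We conclude:
\begin{itemize}
\item[$(*)$] $\pi(g)\neq0$ for all $g\notin R$, and $M(F)$ is the direct sum of the distinct lines $\F_p\pi(g)$ with $g\notin R$.
\end{itemize}

From now on let $F$ be the free group on $\Omega$. For finite $S\subset\Omega$, let $r_S$ be the retraction of $F$ onto the free group $F_S$ on $S$ which kills the other generators. These retractions show that $F_S\cap R=F_S^p$, and that $M(F)$ is the directed union of embedded copies of the spaces $M(F_S)$. Hence $(*)$ holds for $F$.

The group $K$ acts on $F$ by permuting the generators, and it permutes the lines in $(*)$. We claim that if $k\in K$ preserves such a line $\ell$, then it fixes $\ell$ pointwise. Since $r_Sr_{S'}=r_{S\cap S'}$, there is a smallest finite set $S$ such that $r_S$ induces the identity on $\ell$. Then $kS=S$. By (K5), the length of every finite orbit of $k$ on $\Omega$ is a power of $p$. So $k^{p^i}$ fixes $S$ pointwise for some $i$, and therefore fixes $\ell\subset M(F_S)$ pointwise. But $k$ acts on $\ell$ by a scalar $c\in\F_p$, and $c=c^{p^i}=1$. This proves the claim.

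By the claim, we can choose one nonzero vector on each line so that the chosen vectors form a $K$-invariant basis. Let $\lambda\colon M(F)\to\F_p$ be the functional equal to $1$ on this basis, and let $R_0\subset R$ be the preimage of $\ker\lambda$. Then $R_0$ is a $K$-invariant normal subgroup of $F$. Put $L=F/R_0$ and $C=R/R_0$.

The group $C$ has order $p$, and
$$L\setminus C=\{x\in L:x^p\in C\setminus\{e\}\}.$$
This set is closed in every Hausdorff group topology on $L$. So the finite set $C$ is open, and the topology is discrete. (This last step is Ol'shanskii's argument.) Thus the discrete group $L$ is minimal.

Each element of $L$ involves finitely many generators, so its stabilizer in $K$ is $\rho$-open. Let $a_y$ be the image of the generator $y$, and let $q$ be the natural map $L\to F/[F,F]F^p$. By Proposition \ref{p:semi}, the discrete group $G=L\rtimes K$ is minimal and $G^{\N}$ is not. Clearly $|G|=\cc$. The statement about $G^\kappa$ follows as in Section \ref{s:dual}.
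\end{proof}

\section{Appendix: a product theorem for non-archimedean Polish groups}

In the examples above, conjugation remains continuous for a topology much coarser than the original one. The next proposition shows that, modulo the center, this cannot happen in a minimal NA Polish group.

\begin{prop}\label{p:conj}
Let $(G,\tau)$ be a minimal NA Polish group with center $Z$. Let $\rho$ be a group topology on $G$ for which the map
$$(G,\rho)\times(G,\tau)\to(G,\tau),\qquad(w,g)\mapsto wgw^{-1}$$
is continuous. Then $UZ$ is a $\rho$-neighborhood of $e$ for every $\tau$-open subgroup $U$.
\end{prop}
\begin{proof}
Suppose that this fails for $U$. We construct a strictly coarser Hausdorff group topology on $G$. Recall that $Z$ is compact by Fact \ref{f:min}.2.

\smallskip
\emph{Step 1: almost central elements.}
Let $(g_j)$ be a dense sequence in $(G,\tau)$. Choose recursively a local base $U_0\supset U_1\supset\cdots$ of $\tau$-open subgroups, and symmetric $\rho$-neighborhoods $P_n$ of $e$, such that $P_{n+1}^3\subset P_n$ and
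\begin{equation}\label{e:P}
wU_{n+1}w^{-1}\subset U_n,\qquad wg_jw^{-1}\in g_jU_n\qquad(w\in P_n,\ j\leq n).
\end{equation}
Every $g\in G$ lies in some $g_jU_{n+1}$. So $wgw^{-1}\in gU_n$ for all $w\in P_l$, once $l$ is large enough.

More generally, let $\phi(t)$ be a group word in one variable, with coefficients in $G$, in which $t$ has exponent sum $k$. For each $n$,
\begin{equation}\label{e:word}
\phi(w)\in\phi(e)\,w^kU_n\quad\text{for all $w\in P_l$, once $l$ is large enough.}
\end{equation}
Indeed, $w^{-k}\phi(e)^{-1}\phi(w)$ has exponent sum zero in $w$. So it has the form $\prod_iw^{-a_i}h_iw^{a_i}$, with fixed integers $a_i$ and fixed $h_i\in G$ such that $\prod_ih_i=e$. The $i$-th factor tends to $h_i$ as $l\to\infty$, uniformly in $w\in P_l$.

Pick $x_j\in P_j\setminus UZ$. Pass to a subsequence such that, for each $k\in\Z$ and $m\in\N$, the cosets $x_j^kU_m$ are either eventually constant or eventually pairwise distinct. In the second case call the pair $(k,m)$ \emph{escaping}.

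Some pair $(k_0,m_0)$ with $k_0=\pm1$ is escaping. Otherwise $(x_j)$ is Cauchy in the two-sided uniformity and converges to some $x$. Then $xgx^{-1}=\lim x_jgx_j^{-1}=g$ for all $g$. So $x\in Z$, which contradicts $x_j\notin UZ$.

\smallskip
\emph{Step 2: the choice of a sequence.}
The \emph{weight} of a formal word $t_{n_1}^{\pm1}\cdots t_{n_r}^{\pm1}$ is $\sum_i2^{-n_i}$. Suppose that $y_0,\dots,y_{n-1}\in G$ have been chosen. There are finitely many words of weight at most $1$ in $t_0,\dots,t_n$, each of length at most $2^n$. Substitute $y_i$ for $t_i$ when $i<n$, and $t$ for $t_n$. Let $\Lambda_n$ be the resulting set of words in $t$, and put
$$Q_n=\bigcup_{\phi\in\Lambda_n}\phi(e)^{-1}Z.$$
This set is compact and contains $e$. We choose $y_n$ so that:
\begin{enumerate}
\item[(a)] $y_n\in P_n$, and $\phi(y_n)\in\phi(e)y_n^kU_n$ for every $\phi\in\Lambda_n$, where $k$ is the exponent sum of $\phi$;
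\item[(b)] for $m\leq n$ and $|k|\leq2^n$, we have $y_n^k\notin Q_nU_m$ if $(k,m)$ is escaping, and $y_n^k\in U_m$ otherwise.
\end{enumerate}
Take $y_n=x_i^{-1}x_j$, with $i$ large and then $j>i$ large. Since $y_n\in P_{i-1}$, condition (a) follows from \eqref{e:word}. For fixed $i$ and large $j$, applying \eqref{e:word} to $(x_i^{-1}t)^k$ gives
$$y_n^kU_m=x_i^{-k}x_j^kU_m.$$
This yields (b), because $x_i^kQ_n$ meets only finitely many left cosets of $U_m$.

\smallskip
\emph{Step 3: a coarser topology.}
Let $S_m$ be the set of values, at $t_n=y_n$, of all words of weight at most $2^{-m}$. Then $S_m\subset P_m$ for all $m$, by induction on the length of the word. Indeed, a word of length at least two splits into a word of weight at most $2^{-m-1}$, one letter of index at least $m+1$, and another word of weight at most $2^{-m-1}$.

Put $O_m=U_mS_m$. By \eqref{e:P},
$$O_{m+1}O_{m+1}^{-1}\subset U_{m+1}S_mU_{m+1}\subset O_m.$$
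For $g\in G$, $u\in U_l$ and $w\in S_l$ we have $guwg^{-1}=(gug^{-1})[g,w]\,w$, which lies in $O_m$ once $l$ is large enough. So the sets $O_m$ are a local base of a group topology $\sigma\subset\tau$. We have $y_n\to e$ in $\sigma$, while $y_n^{k_0}\notin U_{m_0}$ for $n\geq m_0$. Hence $\sigma\neq\tau$.

It remains to show that $\sigma$ is Hausdorff. Let $c\in\bigcap_mO_m$, say $c=u_mw_m$ with $u_m\in U_m$ and $w_m\in S_m$. For every $g\in G$,
$$cgc^{-1}=u_m(w_mgw_m^{-1})u_m^{-1}\to g.$$
So $c\in Z$, and $w_m\in cU_m$.

Fix $m$, and take a shortest word of weight at most $2^{-m}$ whose value lies in $cU_m$. Suppose that it is nonempty, and let $n\geq m$ be its largest index. Its value is $\phi(y_n)$ for the corresponding $\phi\in\Lambda_n$. By (a), $y_n^k\in\phi(e)^{-1}cU_m\subset Q_nU_m$. By (b), $y_n^k\in U_m$, and so $\phi(e)\in cU_m$. But $\phi(e)$ is the value of the shorter word obtained by deleting the letters $t_n^{\pm1}$, a contradiction. Hence the word is empty and $c\in U_m$. Since $m$ was arbitrary, $c=e$.

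Thus $\sigma$ is Hausdorff, which contradicts the minimality of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Polish}]
Let $G=\prod_iG_i$, where each $G_i$ is a minimal NA Polish group with center $Z_i$. Let $\tau$ be the product topology, and let $\sigma\subset\tau$ be a Hausdorff group topology. By minimality, $\sigma$ induces the original topology on each normal subgroup $G_i$.

Let $\rho_i$ be the quotient of $\sigma$ under the projection $G\to G_i$. This projection is open onto $(G_i,\rho_i)$, and the conjugation action of $G$ on $G_i$ factors through it. So $\rho_i$ satisfies the hypothesis of Proposition \ref{p:conj}. It follows that the natural map $(G,\sigma)\to G_i/Z_i$ is continuous for each $i$. Hence so is
$$(G,\sigma)\to(G,\tau)/Z,\qquad\text{where }Z=\prod_iZ_i.$$

Let a net converge to $e$ in $\sigma$. Its image converges to the identity in $(G,\tau)/Z$. Since $Z$ is compact, every subnet has a $\tau$-cluster point in $Z$. This point is also a $\sigma$-cluster point, so it equals $e$. Therefore the net converges to $e$ in $\tau$, and $\sigma=\tau$.
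\end{proof}

\begin{remark}
Step 3 above uses the fact that the neighborhoods $U_m$ are subgroups. We do not know whether Theorem \ref{t:Polish} holds for all Polish groups.
\end{remark}

\end{document}
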